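\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\SCS}{\mathrm{SCS}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\sperp}{\sigma_{\perp}}

\title[Shortest Common Supersequences of Random Words]
{Shortest Common Supersequences of Random Words:\\
Second-Order Asymptotics and Optimal Batching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
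We find the second-order term in the length of a shortest common supersequence
of $m$ random words of length $n$ over $q\ge3$ letters. When $m$ is somewhat
larger than $\sqrt n$ and subexponential in $n$, the length exceeds $(q+1)n/2$
by $(1+o(1))\sqrt{(q^2-1)\,n\log(m/\sqrt n)/6}$. When $m$ is somewhat smaller
than $\sqrt n$, the correction is negative. The periodic supersequence is
therefore suboptimal at second order for polynomially many words in these
ranges, although it is optimal over two letters. We also give the sharp
asymptotics of the batch optimization problem for DNA synthesis. This closes
the gap between the bounds of Makarychev, R\'acz, Rashtchian, and Yekhanin, and
shows that their batching scheme can be improved once the number of batches
grows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $q\ge2$, and let $X^1,\dots,X^m$ be independent random words of length $n$
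over $\ZZ_q$. We call this collection the \emph{pool}. Write $X\prec R$ if $X$
can be obtained from the word $R$ by deleting letters, and let
\[
  \SCS:=\min\{|R| : X^j\prec R\text{ for all } j\le m\}
\]
be the length of a shortest common supersequence. We consider two laws for the
words. In the \emph{uniform} model, all $q^n$ words are equally likely. In the
\emph{run-free} model, defined for $q\ge3$, a word is uniform among those with
no two equal consecutive letters. Let $r$ be the number of choices for each
letter after the first, so that $r=q$ or $r=q-1$ respectively, and put
\[
  \mu:=\frac{r+1}{2},\qquad \sigma^2:=\frac{r^2-1}{12}.
\]

The natural candidate for $R$ is a prefix of the periodic word
$(12\cdots q)^\infty$. The prefix needed by one random word has mean length
$\mu n+O(1)$ and variance $\sigma^2n+O(1)$. If $m\to\infty$ and
$\log m=o(n)$, the prefix needed by the whole pool has length
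\begin{equation}\label{eq:periodic}
  \mu n+(1+o(1))\,\sigma\sqrt{2n\log m}
\end{equation}
with high probability.

The average-case study of $\SCS$ goes back to Jiang and Li \cite{JL} and
Dan\v{c}\'ik \cite{Dancik}. For $n$ uniform words of length $n$, Jiang and Li
showed that a greedy algorithm has expected additive error $O(n^{0.707})$. The
same quantity is the number of cycles that an array synthesizer needs to print
a pool of DNA strands \cite{Rahmann}. With this application in mind,
Makarychev, R\'acz, Rashtchian, and Yekhanin \cite{MRRY} proved for $q=4$, in
both models, that $\SCS=\mu n+\Theta(\sqrt{n\log m})$ when $m$ is a
sufficiently large power of $n$. Their lower bound is a union bound over all
candidate supersequences, so it needs $m$ to be large compared with $n$. Elishco
and Huleihel \cite{EH} showed that the periodic word is optimal to first order
under general run-length constraints. These results leave the second-order term
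undetermined.

\begin{question}\label{q:single}
What is the asymptotic value of $\SCS-\mu n$? In particular, is
\eqref{eq:periodic} optimal?
\end{question}

\subsection{A Single Supersequence}
Our first result answers Question~\ref{q:single}. Informally, an optimal
supersequence accommodates the worst $\sqrt n$ words of the pool at negligible
cost. Throughout, we write
\[
  \Lambda:=\log(m/\sqrt n).
\]

\begin{theorem}[Many words]\label{thm:many}
Let $q\ge3$, and suppose that
\begin{equation}\label{eq:range}
  \Lambda/\log\log n\to\infty \qquad\text{and}\qquad \log m=o(n).
\end{equation}
Then, in either model, with high probability
\[
  \SCS=\mu n+(1+o(1))\,\sigma\sqrt{2n\log(m/\sqrt n)}.
\]
\end{theorem}

For example, in the setting $m=n$ of Jiang and Li,
\[
  \SCS=\frac{q+1}{2}\,n+(1+o(1))\sqrt{\frac{q^2-1}{12}\,n\log n},
\]
and the correction in \eqref{eq:periodic} is too large by a factor of $\sqrt2$.
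Below $\sqrt n$ words, the correction changes sign.

\begin{theorem}[Few words]\label{thm:few}
Let $q\ge3$. There are constants $c,C,m_0>0$ such that, in either model and for
$m_0\le m\le\sqrt n/\log n$, with high probability
\[
  \frac{cn}{m}\le \mu n-\SCS\le\frac{Cn\log m}{m}.
\]
\end{theorem}

Both upper bounds on $\SCS$ come from polynomial-time algorithms that switch
between the periodic word and its reversal. Over two letters these words are
shifts of one another, and there is no transition at $\sqrt n$.

\begin{theorem}[Two letters]\label{thm:binary}
In the uniform model with $q=2$, suppose that $\log m/\log\log n\to\infty$ and
$\log m=o(n)$. Then, with high probability,
\[
  \SCS=\tfrac32n+(1+o(1))\sqrt{\tfrac12\,n\log m}.
\]
\end{theorem}

\begin{remark}
In the uniform model with $m$ fixed, subadditivity shows that
$\gamma_{q,m}:=\lim_n\EE\,\SCS/n$ exists. Theorem~\ref{thm:few} gives
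$\gamma_{q,m}=(q+1)/2-m^{-1+o(1)}$ for $q\ge3$. The corresponding constants for
longest common subsequences of binary words converge at the slower rate
$m^{-1/2}$; see \cite{LRW}.
\end{remark}

\subsection{Batching}
A large pool of DNA strands has to be printed in several batches. For $k$
dividing $m$, let $\cost_k$ be the minimum, over partitions of the pool into $k$
batches of size $m/k$, of the sum of the lengths of the shortest common
supersequences of the batches. Estimating $\cost_k$ for $q=4$ is the main
problem of \cite{MRRY}. For sufficiently large pools and
$3\le k\le\frac1{10}\sqrt{\log m/\log\log m}$, it is proved there that with high
probability
\begin{align}
  \cost_k&=\tfrac52nk+\Theta\big(\sqrt{n\log m}\big)
     &&\text{(uniform model)},\label{eq:old-uniform}\\
  ck\sqrt n\le 2nk-\cost_k&\le Ck\sqrt{n\log k}
     &&\text{(run-free model)}.\label{eq:old-runfree}
\end{align}
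The upper bounds on $\cost_k$ hold for much larger $k$ as well. They come from
sorting the pool and printing each batch with the periodic word or its
reversal. This leaves open which side of \eqref{eq:old-runfree} is correct, and
whether \eqref{eq:old-uniform} persists for larger $k$. Our second main result
settles both points, with the exact constants.

\begin{theorem}[Optimal batching]\label{thm:batch}
Let $q=4$, let $k$ divide $m$, and suppose that $40kn\le m\le n^{O(1)}$. The
following hold with high probability.
\begin{enumerate}
\item In the uniform model, for every such $k\ge1$,
\[
  \cost_k=\tfrac52nk+(1+o(1))\sqrt{\tfrac52\,n\log(m/\sqrt n)}
          -(1+o(1))\,k\sqrt{n\log k}.
\]
\item In the run-free model, if $k\to\infty$,
\[
  \cost_k=2nk-(1+o(1))\,k\sqrt{\tfrac43\,n\log k}.
\]
\end{enumerate}
\end{theorem}

Thus the right side of \eqref{eq:old-runfree} has the correct order. In the
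uniform model, $\cost_k-\frac52nk$ changes sign at
$k\sim\sqrt{5\Lambda/\log\Lambda}$, so the restriction on $k$ in
\eqref{eq:old-uniform} is necessary up to a constant factor. Well beyond this
point, batching saves the same order of magnitude in the two models.

\subsection{Open problems}
Theorem~\ref{thm:few} is not sharp: its two bounds differ by a factor of
$\log m$. We also do not treat the window between Theorems~\ref{thm:many}
and~\ref{thm:few}.

\begin{question}
For $q\ge3$, is $(q+1)/2-\gamma_{q,m}$ of order $1/m$? If
$m/\sqrt n\to\lambda\in(0,\infty)$, does $(\SCS-\mu n)/\sqrt n$ converge in
probability?
\end{question}

The proof of Theorem~\ref{thm:batch}(1) uses that the embedding times in any two
periodic words are positively correlated. This fails for large alphabets.

\begin{question}
What is the constant in the middle term of Theorem~\ref{thm:batch}(1) for
general $q$?
\end{question}

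\subsection{Organization}
Section~\ref{sec:overview} sets up the notation and outlines the arguments.
Section~\ref{sec:defects} contains the estimate behind all of our lower bounds.
Theorems~\ref{thm:many}, \ref{thm:few}, and~\ref{thm:binary} are proved in
Section~\ref{sec:single}, and Theorem~\ref{thm:batch} in
Section~\ref{sec:batch}.

\section{Technical Overview}\label{sec:overview}

\subsection{Notation and conventions}
We write $X=X_1\cdots X_n$ for one random word, and $\mathcal F_i$ for the
$\sigma$-field generated by its first $i$ letters.

\begin{itemize}
\item \textbf{Asymptotics.} Limits are as $n\to\infty$, with $q$ and the model
fixed. Logarithms are natural. The positive constants $c,C$ may change from line
to line, and may depend on $q$ and on the exponent in a hypothesis
$m\le n^{O(1)}$. A random $o(1)$ tends to zero in probability, so we may pass to
subsequences.

\item \textbf{Embedding time.} Let $P^+:=(12\cdots q)^\infty$ and
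$P^-:=(q\cdots21)^\infty$. We extend every finite word $R$ to an infinite word
by appending $P^+$. The greedy embedding of $X$ in $R$ is given by
\[
  \tau_0:=0,\qquad \tau_i:=\min\{t>\tau_{i-1}:R_t=X_i\},\qquad T_R:=\tau_n .
\]
For finite $R$, we have $X\prec R$ if and only if $T_R\le|R|$.

\item \textbf{Ranks.} The \emph{admissible} letters at a position $t\ge1$ are
all letters in the uniform model, and all letters other than $R_t$ in the
run-free model. For $i\ge2$, order the $r$ admissible letters at $\tau_{i-1}$ by
their next occurrence in $R$, and let $U_i$ be the rank of $X_i$. Whatever $R$
is, $U_i$ is uniform on $\{1,\dots,r\}$ given $\mathcal F_{i-1}$. Hence
$U_2,\dots,U_n$ are iid with mean $\mu$ and variance $\sigma^2$. Moreover,
\begin{equation}\label{eq:rank}
  e_i:=\tau_i-\tau_{i-1}-U_i\ge0,\qquad\text{so that}\qquad
  T_R\ge\sum_{i=2}^nU_i .
\end{equation}
This domination is taken from \cite{MRRY}.

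\item \textbf{The two periodic words.} For $i\ge2$, let $V_i\in\{1,\dots,q\}$
be congruent to $X_i-X_{i-1}$ modulo $q$. These \emph{differences} are iid and
uniform on $\{1,\dots,r\}$. Define
\[
  W_i:=\Big(V_i-\frac q2\Big)\ind_{\{V_i<q\}},\qquad
  a_i:=\begin{cases}
    \frac q2\big(\ind_{\{V_i=q\}}-\frac1q\big)&\text{(uniform)},\\
    0&\text{(run-free)},
  \end{cases}
  \qquad A:=\sum_{i=2}^na_i .
\]
Both $a_i$ and $W_i$ are centered, and
\begin{equation}\label{eq:split}
  \tau_i-\tau_{i-1}=\mu+a_i\pm W_i\qquad\text{when }R=P^\pm .
\end{equation}
Let $\sperp^2$ be the variance of $W_i$. It equals $(q-1)(q-2)/12$ in the
uniform model and $\sigma^2$ in the run-free model, so it is positive exactly
when $q\ge3$. For $0\le\theta\le1$,
\begin{equation}\label{eq:mgf}
  1\le\varphi(\theta):=\EE\,e^{-\theta W_i}
  \le\exp\big(\tfrac12\sperp^2\theta^2+C\theta^3\big).
\end{equation}

\item \textbf{Defects.} A position $t\ge1$ is a \emph{defect} of $R$ if
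$R_{t+1},\dots,R_{t+r}$ is not an arrangement of the admissible letters at $t$.
Equivalently, the $q$ consecutive letters ending at position $t+r$ are not all
distinct. Let $D(t)$ be the number of defects in $[1,t]$. A finite word $R$ has
no defects beyond position $|R|$. A position $t\ge2$ is \emph{clean} if none of
$t-1,t,\dots,t+r$ is a defect.

\item \textbf{Tail bounds.} If $S_n$ is a sum of $n$ iid bounded centered
variables of variance $v>0$, and $\sqrt n\ll x\ll n$, then
\begin{equation}\label{eq:MD}
  \log\PP(S_n\ge x)=-(1+o(1))\frac{x^2}{2vn};
\end{equation}
see \cite[Theorem 3.7.1]{DZ}. A binomial variable $Z$ of mean $\nu$ satisfies
\begin{equation}\label{eq:chernoff}
  \PP(Z\le\nu/2)\le e^{-\nu/8},\qquad
  \PP(Z\ge t)\le2^{-t}\quad\text{for }t\ge6\nu .
\end{equation}
We also use the Azuma--Hoeffding inequality, including its maximal form.
\end{itemize}

\subsection{Lower bounds}
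A word with $D$ defects is described by $O(D\log n)$ bits, and we show that it
delays a random word by $\Omega(D)$ steps. Only words with about $\sqrt n$
defects can therefore compete, and a union bound over these costs
$e^{n^{1/2+o(1)}}$ for polynomial $m$. This is the source of the $\sqrt n$ in
Theorem~\ref{thm:many}.

The greedy embedding may jump over a defect without being delayed. We handle
this by adding a bounded potential to the elapsed time, which yields a
submartingale for every $R$. This is a standard device in stochastic control;
see \cite{ADT} for its use with embedding times of permutations. Our estimate
also separates out the term $A$, which counts repeated letters and which no
choice of $R$ can reduce on average. The role of repeated letters was first
observed in \cite{MRRY}.

\subsection{Upper bounds}
By \eqref{eq:split}, reversing the periodic word changes the sign of $W_i$. For
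a group of $K$ words, choosing the better direction for a block of length $\ell$
gains order $\sqrt{\ell/K}$ steps per word, while a switch loses $O(1)$ steps.
Taking $\ell$ proportional to $m$ gives Theorem~\ref{thm:few}. For
Theorem~\ref{thm:many}, we follow $P^+$ until nearly the end, and then let only
the slowest words vote. Majority votes among the worst constraints were used by
Kim and Roche \cite{KR} for the binary perceptron.

For batching, we fix in advance slightly fewer than $k$ switching patterns.
They form a product of Hadamard codes, and each word picks the pattern that
suits it best.

\section{The cost of a defect}\label{sec:defects}

We begin with two elementary observations.

\begin{lemma}\label{lem:count}
There are at most $q^q\binom LDq^D\le q^q(qL)^D$ words of length $L$ with
exactly $D$ defects.
\end{lemma}

\begin{proof}
If $q<s\le L$ and $s-r$ is not a defect, then $R_s$ is the unique letter missing
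from the preceding $q-1$ letters. So $R$ is determined by its first $q$ letters,
its set of defects, and one letter per defect.
\end{proof}

\begin{lemma}\label{lem:clean}
Condition on $\mathcal F_{i-1}$, where $i\ge2$, and suppose that $\tau_{i-1}$ is
clean. Then $(a_i,\,U_i-\mu-a_i)$ has the law of $(a_i,W_i)$. In particular, its
two coordinates are uncorrelated.
\end{lemma}

\begin{proof}
In the run-free model, $a_i=0$ and $U_i$ has the law of $V_i=\mu+W_i$. In the
uniform model, put $t=\tau_{i-1}$. Since neither $t-1$ nor $t$ is a defect,
$R_{t+q}=R_t$. Thus $U_i=q$ exactly when $X_i=X_{i-1}$, and $(a_i,U_i)$ has the
law of $(a_i,V_i)$. Now use $V_i=\mu+a_i+W_i$. Finally, $\EE[a_iW_i]=0$ because
$W_i$ is centered and vanishes when $V_i=q$.
\end{proof}

\begin{proposition}[Exponential moment of the embedding time]\label{prop:main}
Let $\kappa:=1/(8q^2)$. There are $\theta_0\in(0,1]$ and $C$ such that, for
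every finite word $R$ and every $0<\theta\le\theta_0$,
\[
  \EE\exp\Big(-\theta\big(T_R-\mu n-A-\kappa D(T_R)\big)\Big)
  \le C\varphi(\theta)^n .
\]
\end{proposition}

\begin{proof}
Let $\chi(t)$ be the indicator that $t$ is a defect, and put
$\Delta_i:=D(\tau_i)-D(\tau_{i-1})$. For $2\le i\le n$, define
\[
  Y_i:=U_i-\mu-a_i+\frac12\ind_{\{e_i\ge1\}}
       +\frac{\chi(\tau_i)-\chi(\tau_{i-1})}{4q}-2\kappa\min\{q,\Delta_i\}.
\]
These variables are bounded by a constant. We claim that
$\EE[Y_i\mid\mathcal F_{i-1}]\ge0$. The part $U_i-\mu-a_i$ has conditional mean
zero. For the rest, put $t=\tau_{i-1}$.

If $t$ is a defect, the admissible letter of rank $r$ next occurs more than $r$
steps after $t$. So $e_i\ge1$ with conditional probability at least $1/q$, and
\[
  \EE[Y_i\mid\mathcal F_{i-1}]\ge\frac1{2q}-\frac1{4q}-2\kappa q=0 .
\]
If $t$ is not a defect, then $\tau_i$ is uniform on $\{t+1,\dots,t+r\}$. Let $b$
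be the number of defects in this set. Then $\Delta_i\le b$, and
\[
  \EE[Y_i\mid\mathcal F_{i-1}]\ge\frac{b}{4qr}-2\kappa b\ge0 .
\]
This proves the claim.

Next, $\Delta_i\le\tau_i-\tau_{i-1}\le q+e_i$ gives
$\Delta_i\le\min\{q,\Delta_i\}+e_i$. Since also
$(1-2\kappa)e_i\ge\frac12\ind_{\{e_i\ge1\}}$, we get
\[
  \tau_i-\tau_{i-1}-\mu-a_i-2\kappa\Delta_i
  \ge Y_i-\frac{\chi(\tau_i)-\chi(\tau_{i-1})}{4q}.
\]
Summing over $i$ and using $D(\tau_1)\le\tau_1$,
\begin{equation}\label{eq:telescope}
  T_R-\mu n-A-2\kappa D(T_R)\ge\sum_{i=2}^nY_i-\mu-1 .
\end{equation}

If $\tau_{i-1}$ is clean, then $Y_i=U_i-\mu-a_i$, and Lemma~\ref{lem:clean}
gives $\EE[e^{-\theta Y_i}\mid\mathcal F_{i-1}]=\varphi(\theta)$. Otherwise, the
claim and Hoeffding's lemma bound this conditional expectation by
$e^{C_1\theta^2}$, for a constant $C_1\ge1$. Let $B$ be the number of
$i\in\{2,\dots,n\}$ for which $\tau_{i-1}$ is not clean. As
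$\varphi(\theta)\ge1$, successive conditioning yields
\begin{equation}\label{eq:super}
  \EE\exp\Big(-\theta\sum_{i=2}^nY_i-C_1\theta^2B\Big)\le\varphi(\theta)^n .
\end{equation}
Each defect prevents at most $q+2$ positions from being clean, and each position
is visited at most once. Hence $B\le1+(q+2)(D(T_R)+q)$. For
$\theta\le\theta_0:=\kappa/(C_1(q+2))$, it follows that
$C_1\theta^2B\le\kappa\theta D(T_R)+O(1)$. Combining this with
\eqref{eq:telescope} and \eqref{eq:super} completes the proof.
\end{proof}

\begin{corollary}
If $R$ has length $L$ and $D$ defects, and $0<\theta\le\theta_0$, then
\begin{align}
  \EE\big[e^{\theta A}\ind_{\{X\prec R\}}\big]
    &\le C\varphi(\theta)^n\,e^{\theta(L-\mu n-\kappa D)},
    \label{eq:weighted}\\
  \PP(X\prec R)
    &\le C\exp\big(\tfrac12\theta(L-\mu n-\kappa D)+C\theta^2n\big).
    \label{eq:contain}
\end{align}
\end{corollary}

\begin{proof}
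The function $t-\kappa D(t)$ is increasing, so $X\prec R$ implies
$T_R-\kappa D(T_R)\le L-\kappa D$. This gives \eqref{eq:weighted}. By
Cauchy--Schwarz,
$\PP(X\prec R)^2\le\EE[e^{\theta A}\ind_{\{X\prec R\}}]\,\EE e^{-\theta A}$.
Since $\EE e^{-\theta A}\le e^{C\theta^2n}$, we obtain \eqref{eq:contain}.
\end{proof}

\section{A single supersequence}\label{sec:single}

\subsection{Steering}
In this subsection and the next, we extend each word of the pool to an infinite
random word of the same model. We write the supersequence from left to right,
matching all words greedily. Call the current state \emph{fresh} if, given
everything revealed so far, the differences that follow the first unmatched
letters of the $m$ words are still iid with their original law. The state is
fresh at the start. It is also fresh after we write a fixed word and reveal each
word of the pool up to its first unmatched letter.

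\begin{lemma}[Steering]\label{lem:steer}
Let $q\ge3$, $\ell\ge2$, and $\rho\ge1$. Start from a fresh state, and let
$H\subseteq\{1,\dots,m\}$ be a non-empty set determined by what has been
revealed. One can append $q\ell\rho$ letters so that, with probability at least
$1-1/n$, the number $G_j$ of newly matched letters of $X^j$ satisfies
\[
  \mu G_j\ge q\ell\rho-q\rho+c\rho\sqrt{\ell/|H|}\;\ind_{\{j\in H\}}
             -C\sqrt{\ell\rho\log(mn)}\qquad\text{for all }j\le m.
\]
\end{lemma}

\begin{proof}
We perform $\rho$ rounds of the following kind. Renumber the letters of each
word so that its first unmatched letter has index $1$. Reveal the first $\ell$
letters of every word, and put $S_j:=\sum_{i=2}^\ell W^j_i$. Let $s=-1$ if
$\sum_{j\in H}S_j>0$, and $s=+1$ otherwise. Append $\ell$ periods of $P^s$.

Let $N_j$ be the number of letters of $X^j$ matched in this round. Each period
matches at least one letter, so $\ell\le N_j\le q\ell$. Given the letters
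revealed so far, $N_j+1$ is a stopping time for $X^j$. We reveal $X^j$ up to
this letter, after which the state is fresh again. Letter $N_j+1$ does not fit
in the block, so \eqref{eq:split} gives
\begin{equation}\label{eq:round}
  \mu N_j\ge q\ell-q-Z_j,\qquad
  Z_j:=\sum_{i=2}^{N_j+1}\big(a_i^j+sW_i^j\big).
\end{equation}

Condition on the earlier rounds. By optional stopping, the terms with $i>\ell$
contribute nothing to $\EE Z_j$, so $\EE Z_j=\EE[sS_j]$. For $j\notin H$ this is
zero, by independence. For $j\in H$, symmetry gives
\[
  \EE Z_j=-\frac1{|H|}\,\EE\Big|\sum_{j'\in H}S_{j'}\Big|
  \le-c\sqrt{\ell/|H|}.
\]
Here we used $\sperp>0$ and the inequality
$\EE|S|\ge(\EE S^2)^{3/2}(\EE S^4)^{-1/2}$. Furthermore,
\[
  |Z_j|\le\max_{u\le q\ell+1}\Big|\sum_{i=2}^ua^j_i\Big|
         +\max_{u\le q\ell+1}\Big|\sum_{i=2}^uW^j_i\Big| .
\]
By the maximal Azuma--Hoeffding inequality, $Z_j-\EE Z_j$ is therefore
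conditionally sub-Gaussian with variance proxy $O(\ell)$. Its sum over the
$\rho$ rounds exceeds $C\sqrt{\ell\rho\log(mn)}$ with probability at most
$1/(mn)$. It remains to sum \eqref{eq:round} over the rounds and take a union
bound over $j$.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:many}]
If $\log m/\log n\to\infty$, then $\Lambda\sim\log m$, and the periodic word
suffices by \eqref{eq:MD} and a union bound. So assume that $m\le n^{O(1)}$. Fix
$\delta>0$, and set
\[
  \rho:=\lceil\sqrt n\,\rceil,\qquad
  \ell:=\lceil\sqrt n/\log n\rceil,\qquad
  x:=(1+\delta)\sigma\sqrt{2n\Lambda}.
\]
With these values of $\ell$ and $\rho$, Lemma~\ref{lem:steer} guarantees every
word a progress of at least $n_2$ letters, for a deterministic integer $n_2$
with $\mu n_2=q\ell\rho-O(\sqrt n)$. Put $n_1:=n-n_2=(1-o(1))n$.

First write the prefix of $P^+$ of length $\lceil\mu n_1+x\rceil$. Let $H$ be
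the set of words with fewer than $n_1$ matched letters. By \eqref{eq:MD},
\[
  \EE|H|\le me^{-(1+\delta)\Lambda}=\sqrt n\,e^{-\delta\Lambda},
\]
so $|H|\le\sqrt n\,e^{-\delta\Lambda/2}$ with high probability. By Hoeffding's
inequality, with high probability every word has at least
$n_1-C\sqrt{n\log n}$ matched letters.

Now apply Lemma~\ref{lem:steer} to $H$, or to $\{1\}$ if $H$ is empty. This
completes all words outside $H$. A word in $H$ advances by $n_2$ letters, plus
at least
\[
  c\rho\sqrt{\ell/|H|}\ge c\sqrt{n/\log n}\;e^{\delta\Lambda/4}
  \gg\sqrt{n\log n}
\]
further letters, where the last step uses \eqref{eq:range}. So it is completed
too. The total length is
$\lceil\mu n_1+x\rceil+q\ell\rho=\mu n+x+O(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of the first inequality in Theorem~\ref{thm:few}]
Apply Lemma~\ref{lem:steer} from the start, with $H=\{1,\dots,m\}$ and
$\ell=C_0m$. For a large enough integer $C_0$, it gives
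\[
  \mu G_j\ge(q\ell+1)\rho-C\sqrt{\ell\rho\log n}.
\]
Take $\rho:=\lceil(\mu n+C'\sqrt{n\log n})/(q\ell+1)\rceil$, with $C'$ large.
Then $G_j\ge n$ for all $j$ with high probability, and so
\[
  \SCS\le q\ell\rho\le\mu n-\rho+O\big(\sqrt{n\log n}+m\big).
\]
Since $\rho\ge cn/m\ge c\sqrt n\log n$, the error term is $o(\rho)$.
\end{proof}

\subsection{Lower bounds}
We state the main step for several supersequences at once, since this form is
needed in Section~\ref{sec:batch}. Fix $\delta\in(0,1)$ and let
$1\le k\le\log n$. A family of at most $k$ finite words is \emph{cheap} if
\[
  \sum_{R}(|R|-\mu n)_+\le(1-\delta)\,\sigma\sqrt{2n\Lambda},
\]
where the sum runs over its members. The family \emph{misses} $X$ if $X$ is a
subsequence of no member. A word is \emph{smooth} if it has at most
$D_0:=C_2\sqrt{n\log m}$ defects, where $C_2$ is a large constant chosen in the
next proof.

\begin{lemma}[Reduction to smooth words]\label{lem:cover}
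Assume \eqref{eq:range}. Suppose that every cheap family of smooth words misses
$X$ with probability at least $p:=\frac12e^{-(1-\delta/2)\Lambda}$. Then, with
high probability, every cheap family misses some word of the pool.
\end{lemma}

\begin{proof}
Members of cheap families have length at most
$L_0:=\mu n+\sigma\sqrt{2n\log m}=O(n)$, and we consider only such words. Put
$\theta:=\sqrt{(\log m)/n}=o(1)$. If $R$ has $D>D_0$ defects and $C_2$ is large
enough, then \eqref{eq:contain} gives
\[
  m\,\PP(X\prec R)\le\exp\big(C\log m-\tfrac12\kappa\theta D\big)
  \le e^{-\kappa\theta D/4}.
\]
Let $z:=\lceil\sqrt n\log n\rceil$, so that $\theta z\gg\log n$. By
Lemma~\ref{lem:count}, the probability that some non-smooth word contains $z$
words of the pool is at most
\[
  L_0\sum_{D>D_0}q^q(qL_0)^De^{-\kappa\theta Dz/4}=o(1).
\]

By Lemma~\ref{lem:count} again, there are $\exp(O(kD_0\log n))$ cheap families
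of smooth words. By \eqref{eq:chernoff}, each of them misses more than $mp/2$
words of the pool, except with probability $e^{-mp/8}$. Now
$mp=\frac12\sqrt n\,e^{\delta\Lambda/2}$. On the other hand, \eqref{eq:range}
and $\log m\le\Lambda+\log n$ show that both $kD_0\log n$ and $kz$ are at most
$\sqrt n\,e^{o(\Lambda)}$. So, with high probability, the smooth members of any
cheap family together miss more than $kz$ words of the pool. The remaining
members contain fewer than $kz$ of them.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:many}]
Take $k=1$. If $|R|\le\mu n+(1-\delta)\sigma\sqrt{2n\Lambda}$, then
\eqref{eq:rank} and \eqref{eq:MD} give
\[
  \PP(X\not\prec R)\ge\exp\big(-(1+o(1))(1-\delta)^2\Lambda\big)\ge p,
\]
uniformly in $R$. Now apply Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of the second inequality in Theorem~\ref{thm:few}]
If $\SCS\le L$, then some word of length exactly $L$ contains the pool. By
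Lemma~\ref{lem:count}, \eqref{eq:contain}, and the binomial theorem,
\[
  \PP(\SCS\le L)\le q^q\big(1+qe^{-\kappa\theta m/2}\big)^L
  \Big(C\exp\big(\tfrac12\theta(L-\mu n)+C\theta^2n\big)\Big)^m .
\]
Take $\theta:=4\log m/(\kappa m)$ and $L:=\lfloor\mu n-C'\theta n\rfloor$, with
$C'$ large. If $m_0$ is large enough, then $\theta\le\theta_0$ and $L>0$. Also
$\theta^2n\to\infty$ and $e^{-\kappa\theta m/2}=m^{-2}$. The bound is therefore
at most $\exp(O(1+n/m^2)-m\theta^2n)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
The upper bound follows from \eqref{eq:MD} and a union bound, using $P^+$. For
the lower bound, fix $\delta\in(0,1/2)$, and put $y:=\sqrt{\frac12n\log m}$ and
$L:=\lfloor\mu n+(1-2\delta)y\rfloor$. Call a word \emph{slow} if
$A\ge(1-\delta)y$. Each $a_i$ has variance $1/4$, so by \eqref{eq:MD} and
\eqref{eq:chernoff} the pool has at least $m^\delta$ slow words with high
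probability.

Since $q=2$, we have $W_i=0$ and $\varphi\equiv1$. If $R$ has length $L$ and $D$
defects, then \eqref{eq:weighted} with $\theta=\theta_0$ gives
\[
  m\,\PP(X\text{ is slow and }X\prec R)
  \le Cm\,e^{-\theta_0(\delta y+\kappa D)}=o(1)\,e^{-\theta_0\kappa D},
\]
because $y\gg\log m$. Let $z:=\lceil C'\log n\rceil$, with $C'$ large. By
Lemma~\ref{lem:count}, the probability that some word of length $L$ contains $z$
slow words of the pool is at most
\[
  o(1)\sum_{D\ge0}(2L)^De^{-\theta_0\kappa Dz}=o(1).
\]
As $m^\delta\ge z$ for large $n$, we have $\SCS>L$ with high probability.
\end{proof}

\section{Batching}\label{sec:batch}

Throughout this section, $q=4$ and $40kn\le m\le n^{O(1)}$. In particular,
$\Lambda=\Theta(\log n)$ and \eqref{eq:range} holds. The triple
$(\mu,\sigma^2,\sperp^2)$ equals $(\frac52,\frac54,\frac12)$ in the uniform
model and $(2,\frac23,\frac23)$ in the run-free model. The two corrections in
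Theorem~\ref{thm:batch} are thus
\[
  \sigma\sqrt{2n\Lambda}\qquad\text{and}\qquad k\sperp\sqrt{2n\log k}.
\]
For the lower bound, we treat separately the batches that cost more than $\mu n$
and those that cost less.

\subsection{Batches above the mean}
We show that the cost of the worst words cannot be reduced by sharing them among
several batches. To do so, we tilt the law of $X$ against all the supersequences
at once. Adding up the individual directions in this way resembles Bang's
solution of the plank problem \cite{Bang}.

\begin{proposition}\label{prop:above}
Consider the uniform model, let $k\le\log n$, and fix $\delta\in(0,1)$. With
high probability, every cheap family misses some word of the pool.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:cover}. Let $R^1,\dots,R^{k'}$ be a
cheap family of smooth words, where $1\le k'\le k$, and put
$x_b:=(|R^b|-\mu n)_+$. Define
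\[
  \theta:=\frac{1-\delta/2}{\sigma}\sqrt{\frac{2\Lambda}{n}},\qquad
  \eta:=\theta-\sum_b\frac{x_b}{\sigma^2n},\qquad
  \theta_b:=\frac{x_b}{\sigma^2n}+\eta\ind_{\{b=1\}} .
\]
Then $\sum_b\theta_b=\theta$. Since the family is cheap,
$\eta\ge c\delta\sqrt{\Lambda/n}$.

Given $\mathcal F_{i-1}$, where $i\ge2$, let $u_{i,b}(\alpha)$ be the value
taken by $U_i-\mu$ for the word $R^b$ when $X_i=\alpha$. We view $u_{i,b}$ as an
element of $L^2(\ZZ_4)$, with the uniform probability measure. It has mean zero
and norm $\sigma$. Put $g_i:=\sum_b\theta_bu_{i,b}$. Define a law $\QQ$ on words
by keeping $X_1$ uniform and setting
\[
  \QQ(X_i=\alpha\mid\mathcal F_{i-1}):=\tfrac14\big(1+g_i(\alpha)\big).
\]
This is a probability distribution, since $g_i$ has mean zero and
$\|g_i\|_\infty=O(\theta)=o(1)$.

Under $\QQ$, the conditional mean of $u_{i,b}(X_i)$ is
$\langle u_{i,b},g_i\rangle$. Suppose that the current positions in all $k'$
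words are clean. By Lemma~\ref{lem:clean}, each $u_{i,b}$ is then the sum of the
common function $a_i$, of squared norm $3/4$, and a function orthogonal to
$a_i$, of squared norm $1/2$. Therefore
\[
  \langle u_{i,b},u_{i,b'}\rangle\ge\frac34-\frac12=\frac14,
  \qquad\text{and hence}\qquad
  \langle u_{i,b},g_i\rangle\ge\frac{x_b}{n}+\frac\eta4 .
\]
Since the words are smooth, there are only $O(kD_0)$ other steps, and each has
conditional mean $O(\theta)$. So for every $b$, the conditional means add up to
at least $x_b+\eta n/4-O(\log^2n)$. By \eqref{eq:rank} and the Azuma--Hoeffding
inequality,
\[
  \QQ\big(X\prec R^b\text{ for some }b\big)
  \le k\,e^{-c\eta^2n}\le k\,e^{-c\delta^2\Lambda}=o(1).
\]

The log-likelihood ratio of $\QQ$ with respect to $\PP$ is
$\sum_i\log(1+g_i(X_i))$. Its terms are $O(\theta)$. Under $\QQ$, their
conditional means equal $\frac12\|g_i\|_2^2+O(\theta^3)$, and
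$\|g_i\|_2\le\sigma\theta$ by the triangle inequality. The conditional means
thus sum to at most $(1-\delta/2)^2\Lambda+o(1)$, while the martingale part has
variance $O(\theta^2n)=O(\Lambda)$. Consequently, with $\QQ$-probability at
least $1/2$, the family misses $X$ and the log-likelihood ratio is at most
$(1-\delta/2)\Lambda$. This event has $\PP$-probability at least
$\frac12e^{-(1-\delta/2)\Lambda}$. All estimates are uniform over the family.
\end{proof}

\subsection{Batches below the mean}

\begin{proposition}\label{prop:below}
In either model, the following holds with high probability. For every partition
of the pool into $k$ equal batches, with shortest common supersequences
$R^1,\dots,R^k$,
\[
  \sum_{b=1}^k(\mu n-|R^b|)_+\le k\sperp\sqrt{2n\log k}+O(k\sqrt n).
\]
\end{proposition}

\begin{proof}
Let $x:=\sperp\sqrt{2n\log(C'k)}$, with $C'$ large, and let
$\theta:=x/(\sperp^2n)$. Then $\theta^3n=o(1)$. By Proposition~\ref{prop:main}
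and \eqref{eq:mgf}, every finite word $R$ satisfies
\[
  \PP(T_R\le\mu n+A-x)\le Ce^{-\theta x}\varphi(\theta)^n
  \le C\exp\Big(-\frac{x^2}{2\sperp^2n}\Big)\le\frac1{24k}.
\]
By \eqref{eq:chernoff}, the probability that at least $m/(4k)$ words of the pool
satisfy $T_R\le\mu n+A-x$ is at most $2^{-m/(4k)}\le2^{-10n}$. There are at most
$2^{8n+2}$ words of length at most $4n$, so with high probability this happens
for none of them. Also $\EE A^2\le3n/4$. Writing $A^j$ for the value of $A$ at
$X^j$, Chebyshev's inequality gives $\sum_j|A^j|\le m\sqrt n$ with high
probability.

Assume that both events hold. Each $R^b$ has length at most $4n$, since $n$
periods of $P^+$ contain every word. So at least three quarters of the words
$X^j$ in batch $b$ satisfy $|R^b|>\mu n+A^j-x$. Averaging over these words,
\[
  (\mu n-|R^b|)_+\le x+\frac{4k}{3m}\sum_{j\text{ in batch }b}|A^j| .
\]
Summing over $b$ proves the proposition.
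\end{proof}

\subsection{A code of supersequences}

\begin{proposition}\label{prop:code}
Fix $\delta\in(0,1/2)$, and suppose that $k\to\infty$. In either model, there is
a deterministic family of at most $k^{1-\delta}$ words, each of length at most
$\mu n-(1-2\delta)\sperp\sqrt{2n\log k}$, that misses $X$ with probability
$o(1)$.
\end{proposition}

\begin{proof}
Let $M_K$ be the expected maximum of $K$ independent standard normal variables.
Fix a power of two $K\ge2$ with $M_K\ge(1-\delta)\sqrt{2\log K}$. Let
$\mathcal H\subset\{\pm1\}^K$ be the set of rows of a Hadamard matrix of order
$K$. Put
\[
  h:=\Big\lfloor\frac{(1-\delta)\log k}{\log K}\Big\rfloor,\qquad
  J:=hK=O(\log n),\qquad \ell:=\lfloor n/J\rfloor .
\]
Let $t_j:=\lfloor\mu j\ell\rfloor$ for $0\le j<J$, and $t_J:=\infty$. For
$s\in\mathcal H^h\subset\{\pm1\}^J$, let $R^s$ be the infinite word whose $j$th
block, occupying the positions in $(t_{j-1},t_j]$, is a prefix of $P^{s_j}$.
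There are $K^h\le k^{1-\delta}$ such words. Let $S_j$ be the sum of $W_i$ over
the indices $i\ge2$ in $((j-1)\ell,j\ell]$. We claim that, with probability
$1-o(1)$,
\begin{equation}\label{eq:linear}
  T_{R^s}=\mu n+A+\sum_{j=1}^Js_jS_j+O(n^{1/3})
  \qquad\text{for all }s\in\mathcal H^h .
\end{equation}

By Hoeffding's inequality, we may assume that $|\sum_{i\in I}a_i|$ and
$|\sum_{i\in I}W_i|$ are at most $\sqrt{|I|}\log n$ for every interval
$I\subseteq\{2,\dots,n\}$. Fix $s$, and let $j(i)$ be the block in which $X_i$
is matched. An increment $\tau_i-\tau_{i-1}$ within a block is given by
\eqref{eq:split}. At most $J$ increments are not of this kind, and each of them
is at most $2q$. Hence, for all $u\le n$,
\begin{equation}\label{eq:blocks}
  \tau_u=\mu u+\sum_{i=2}^u\big(a_i+s_{j(i)}W_i\big)+O(J).
\end{equation}
In particular, $|\tau_u-\mu u|=O(J\sqrt n\log n)$. So the endpoints of the
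interval $\{i:j(i)=j\}$ are within $O(J\sqrt n\log n)$ of $(j-1)\ell$ and
$j\ell$. Moving all endpoints to these positions changes the right side of
\eqref{eq:blocks}, for $u=n$, by
\[
  O\big(J(J\sqrt n\log n)^{1/2}\log n\big)=O(n^{1/3}).
\]
This proves \eqref{eq:linear}.

The minimum of $\sum_js_jS_j$ over $\mathcal H^h$ is a sum of $h$ independent
minima, one for each group of $K$ consecutive blocks. The elements of
$\mathcal H$ are orthogonal. By the central limit theorem, the $K$ signed sums
in a group, divided by $\sperp\sqrt{K\ell}$, therefore converge to independent
standard normal variables. Their second moments are bounded. So each minimum has
mean $-(1+o(1))\sperp M_K\sqrt{K\ell}$ and variance $O(\ell)$. The sum of the
minima has variance $O(n)$ and mean
\[
  -(1+o(1))\,\sperp M_K\sqrt{hn}
  \le-(1+o(1))(1-\delta)^{3/2}\sperp\sqrt{2n\log k}.
\]
Since $\EE A^2=O(n)$ and $k\to\infty$, Chebyshev's inequality and
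\eqref{eq:linear} show that
\[
  \min_sT_{R^s}\le\mu n-(1-2\delta)\sperp\sqrt{2n\log k}
\]
with probability $1-o(1)$. Truncating the words $R^s$ at this length gives the
required family.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:batch}}
By passing to a subsequence, we may assume that $k$ is constant or tends to
infinity. Fix a small $\delta>0$.

\smallskip
\emph{Lower bound.} For an optimal partition, with supersequences
$R^1,\dots,R^k$,
\[
  \cost_k-k\mu n=\sum_b(|R^b|-\mu n)_+-\sum_b(\mu n-|R^b|)_+ .
\]
Proposition~\ref{prop:below} bounds the second sum. This proves the lower bound
in the run-free model. It also proves it in the uniform model when $k>\log n$,
since then $\sqrt{n\Lambda}=o(k\sqrt{n\log k})$. In the uniform model with
$k\le\log n$, Proposition~\ref{prop:above} shows that the first sum exceeds
$(1-\delta)\sigma\sqrt{2n\Lambda}$. The remaining error $O(k\sqrt n)$ is
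negligible compared with $\sqrt{n\Lambda}+k\sqrt{n\log k}$.

\smallskip
\emph{Upper bound.} Suppose first that $k\to\infty$. With high probability, the
family from Proposition~\ref{prop:code} misses only $o(m)$ words of the pool.
Assign each of the other words to a member of the family that contains it. From
the words assigned to each member, form as many full batches as possible. Each
such batch costs at most
\[
  \mu n-(1-2\delta)\sperp\sqrt{2n\log k}.
\]
At most $o(m)+k^{1-\delta}m/k=o(m)$ words are left over, and they must fill
$k_1=o(k)$ further batches. If $k$ is constant, we regard all words as left over
and set $k_1=k$. It remains to bound the cost of these $k_1$ batches.

In the uniform model, Hoeffding's inequality and \eqref{eq:chernoff} show that,
with high probability, at most $m/k$ words of the pool have
$T_{P^+}>\mu n+C\sqrt{n\log(2k)}$. Put all left-over words of this kind into one
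batch. That batch costs at most $\SCS$, which is bounded by
Theorem~\ref{thm:many}. Use $P^+$ for the other left-over batches. In total, the
$k_1$ batches cost at most
\[
  k_1\mu n+(1+\delta)\sigma\sqrt{2n\Lambda}+Ck_1\sqrt{n\log(2k)}.
\]
The last term is $o(k\sqrt{n\log k})$ if $k\to\infty$, and $o(\sqrt{n\Lambda})$
if $k$ is constant.

In the run-free model, we use the pairing argument of \cite{MRRY}. After
dissolving one full batch if necessary, we may assume that $k_1$ is even. By
\eqref{eq:split}, every word satisfies $T_{P^+}+T_{P^-}\le2\mu n+q$. Sort the
left-over words by $T_{P^+}$, and let $t$ be the largest value in the lower
half. Batches from the lower half cost at most $t$, using $P^+$. Batches from
the upper half cost at most $2\mu n+q-t$, using $P^-$. Together they cost at
most $k_1(\mu n+q/2)$.

Adding the two contributions in each model, and letting $\delta\to0$, completes
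the proof. \qed

\end{document}
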